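\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\creff}{cr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
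\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sfin}{\mathcal{S}^{\mathrm{fin}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pure}[1]{\langle #1\rangle}

\begin{document}

\title{A chain rule for Goodwillie's Taylor towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P65, 55P42, 18N60}

\begin{abstract}
We give a closed formula for the Taylor tower of a composite functor $FG$, extensions included, at any base object. If the middle $\infty$-category is stable and $F$ is finitary, then $P_n(FG)$ is a finite limit, indexed by the partitions of size at most $n$, of iterated Taylor approximations of $F$ evaluated on the Taylor tower of $G$. On layers this gives Ching's chain rule for derivatives. With one further sequential colimit the formula holds for every $F$. If the middle category is that of spaces, we show that the tower of $G$ at an object no longer determines that of $FG$, and we prove a chain rule, valid for every differentiable middle category, that uses an additional coalgebra structure.
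\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is a chain rule in Goodwillie calculus that computes whole Taylor towers. Given a functor $G$ and a base object $X$, Goodwillie \cite{G} constructs for each map $Y\to X$ a sequence of approximations
\[ G(Y)\to\dots\to P^X_nG(Y)\to\dots\to P^X_1G(Y)\to P^X_0G(Y)=G(X). \]
For functors from spectra to spectra, the successive fibres $D^X_nG$ are described by a symmetric sequence $\partial_*G(X)$ of derivatives. Ching \cite[Theorem 1.15]{C} proved that
\[ \partial_*(FG)(X)\simeq\partial_*F(GX)\circ\partial_*G(X) \]
whenever $F$ is finitary, that is, preserves filtered colimits. A chain rule for first derivatives of functors of spaces had been found by Klein and Rognes \cite{KR}. Higher derivatives of reduced functors of based spaces were treated by Arone and Ching \cite{AC}, and Blans and Blom \cite{BB} have proved a fully coherent chain rule for the derivatives of reduced finitary functors between differentiable $\infty$-categories.

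These theorems compute the layers of the tower of $FG$, but they do not say how the layers are attached to one another. About that, less is known. The paper \cite{C} has a formula for $P_n(FG)$ when $F$ is homogeneous. For other finitary $F$ it has a recursive procedure, which needs a section of $Y\to X$ and is carried out for $n\le3$, and it leaves open the problem of a general formula \cite[\S5]{C}. Hahn and Yuan \cite{HY} have a rule on the level of towers for pointwise smash products; see also \cite{BB2}. The tower of a single functor is encoded by a coalgebra structure on its derivatives in \cite{AC2}, and is related to jets in \cite{BBC}.

Our formula is built from the following terms. Let $A=(\dots\to A_1\to A_0)$ be a tower of objects in the source of $F$, and let $\mu=(\mu_1\ge\dots\ge\mu_s>0)$ be a partition. Expand $F$ at $A_0$ to order $\mu_1$, expand the result at $A_1$ to order $\mu_2$, and continue in this way. The outcome is an object
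\[ P_\mu F(A)=\bigl(P^{A_{s-1}}_{\mu_s}\cdots P^{A_1}_{\mu_2}P^{A_0}_{\mu_1}F\bigr)(A_s). \]
These objects form a diagram on Young's lattice, the poset of partitions ordered by inclusion.

\begin{mainthm}
Let $\cC\xrightarrow{G}\cD\xrightarrow{F}\cE$ be functors of $\infty$-categories. Suppose that $\cC$ has finite colimits, that $\cD$ is a presentable stable $\infty$-category or a slice of one, and that $\cE$ is presentable with left exact filtered colimits. Let $Y\to X$ be any map in $\cC$.
\begin{enumerate}
\item If $F$ is finitary, and $A_l=P^X_lG(Y)$, then
\[ P^X_n(FG)(Y)\simeq\lim_{|\mu|\le n}P_\mu F(A). \]
\item If $F$ is arbitrary, and $A^{(i)}_l=T_l^iG(Y)$ is the $i$th stage in Goodwillie's construction of $P_l^XG(Y)$, then
\[ P^X_n(FG)(Y)\simeq\colim_i\lim_{|\mu|\le n}P_\mu F(A^{(i)}). \]
\end{enumerate}
These equivalences are natural and respect the maps in the Taylor tower.
\end{mainthm}

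The partitions of $n$ account for the $n$th layer, and in this way part (1) contains Ching's theorem (Corollary \ref{cor:layers}). Part (1) also shows that the chain rule is \emph{pointwise}: the tower of $FG$ at $Y$ depends only on $F$ and on the tower of objects $P^X_lG(Y)$, and not on the way these vary with $Y$. Part (2) puts no condition at all on $F$, $G$ or $Y\to X$. In that generality there can be no formula in terms of the functors $P_lG$ alone (Example \ref{ex:nonfinitary}).

We prove three further results. Theorem \ref{thm:single} is a second closed formula for $P_n^X(FG)$, in which $F$ is expanded only at $GX$ and whose terms are close to those used in \cite[\S5]{C}. Theorem \ref{thm:unique} says that the operation on towers in part (1) is the only one that has the chain rule property, from which it follows that these operations compose coherently.

The third result concerns an unstable middle category. For based spaces, no pointwise formula of the above kind exists (Example \ref{ex:spaces}). What is true is that the tower of $\Sigma^\infty G$ at $Y$ is a coalgebra over an explicit comonad on towers of spectra, and that $P_n(FG)(Y)$ is a finite cobar construction on this coalgebra. Theorem \ref{thm:unstable} proves this for all differentiable middle categories and all base objects, by combining our formula with the cosimplicial resolution of Arone and Ching \cite[Theorem 0.3]{AC}. We do not address the operad and bimodule structures of \cite{AC,BB}, and we do not use any of the earlier chain rules.

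\subsection*{Outline of the paper}
In \S\ref{sec:prelim} we construct the diagram $\mu\mapsto P_\mu F(A)$, state the main theorem precisely and give examples. The central calculation, for homogeneous $F$, is in \S\ref{sec:hom}, and in \S\ref{sec:proof} we deduce the theorem and compute the layers. The second formula is proved in \S\ref{sec:single}, uniqueness in \S\ref{sec:unique}, and the unstable chain rule in \S\ref{sec:unstable}. Two general facts about composites are used along the way. Their proofs, which depend only on the background recalled in \S\ref{sec:prelim}, are in \S\ref{sec:basic}.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
From now on `category' means $\infty$-category. A category is \emph{differentiable} if it is presentable and its filtered colimits commute with finite limits; it need not be pointed. It is \emph{affine} if it is a slice $\cT_{/B}$ of a presentable stable category, the case $B=0$ being $\cT$ itself. Affine categories are differentiable, and both classes are closed under passing to slices. Throughout, $\cC$ has finite colimits, $\cD$ and $\cE$ are differentiable, and $\cT$ and $\cU$ are presentable and stable.

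A functor is \emph{reduced} if it preserves final objects. It is \emph{admissible} if it preserves filtered colimits and limits indexed by weakly contractible categories. The forgetful functor $\cE_{/E}\to\cE$ and the functor $\Omega^\infty:\Sp(\cE)\to\cE$ are admissible.

For $A\in\cD$ we put
\[ \bar A:=\fib(\Sigma^\infty_+A\to\Sigma^\infty_+*)\in\Sp(\cD). \]
The functor $A\mapsto\bar A$ is reduced and finitary, preserves pushouts, and agrees with $\Sigma^\infty$ on pointed objects. If $\cD=\cT_{/B}$, then $\Sp(\cD)=\cT$ and $\bar A=\fib(A\to B)$, so in that case it also preserves limits.
\end{convention}

\begin{definition}[Joins]
Let $\Sfin$ be the category of finite unbased spaces. For $K\in\Sfin$ and a map $A\to B$, the \emph{join} $K*_BA$ is the colimit of the diagram on the cone $K^{\triangleleft}$ that has value $A$ at the cone point and is constant at $B$ on $K$. It is an object over $B$, and we omit $B$ from the notation if it is final.

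The functor $K\mapsto K*_BA$ preserves pushouts, and sends $\emptyset$ to $A$ and a point to $B$. Hence every functor that preserves pushouts preserves joins. Write $\tilde K$ for the cofibre of $K_+\to S^0$. For a map $A\to A'$ over $B$ in a stable category, we have
\begin{equation}\label{eq:join}
\fib(K*_BA\to K*_BA')\simeq\tilde K\otimes\fib(A\to A').
\end{equation}
\end{definition}

We use the following results of Goodwillie \cite{G}, in the generality of \cite[\S6.1]{HA}. They concern functors whose source has finite colimits and a final object, and whose target is differentiable.
\begin{itemize}
\item[(G1)] The inclusion of the $m$-excisive functors has a left adjoint $P_m=\colim_iT_m^i$, where $T_mG(Y)=\lim_{\emptyset\ne U\subseteq\{0,\dots,m\}}G(U*Y)$. Thus $P_m$ commutes with finite limits and filtered colimits, and so with all colimits if the target is stable. It also commutes with precomposition by reduced functors that preserve pushouts, and with postcomposition by admissible functors \cite[\S6.1.1]{HA}.
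\item[(G2)] Applying $P_{k_i}$ in the $i$th variable, for each $i$, gives the universal approximation $[P_{k_i}]_iH$ of a functor $H$ of several variables by one that is $k_i$-excisive in the $i$th variable. A functor with this property is $(\sum k_i)$-excisive on the product category. The diagonal of a multilinear functor of $k$ variables is $k$-homogeneous \cite[\S6.1.3]{HA}.
\item[(G3)] If $F$ is reduced with target $\cE$, and $k\ge1$, then $P_kF$ is the pullback of a diagram $P_{k-1}F\to\Omega^\infty H\leftarrow*$, where $H$ is $k$-homogeneous with target $\Sp(\cE)$ \cite[6.1.2.4, 6.1.2.9]{HA}.
\item[(G4)] For $k\ge1$, restriction to the pointed objects of the source is an equivalence on categories of $k$-homogeneous functors \cite[6.1.2.11]{HA}. If the source is pointed and the target is stable, a $k$-homogeneous functor $H$ satisfies $H(Z)\simeq\creff_kH(Z,\dots,Z)_{h\Sigma_k}$, and the cross-effect $\creff_kH$ is symmetric and multilinear \cite[\S6.1.4]{HA}.
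\end{itemize}
For $X\in\cC$, the functor $P^X_mG$ is $P_m$ of the restriction of $G$ to $\cC_{/X}$.

\begin{definition}[Towers]
Fix an integer $n\ge1$. We write $\Tow(\cD)$ for the category of diagrams
\[ A=(A_{n+1}\to A_n\to\dots\to A_0) \]
in $\cD$, and call $A_{n+1}$ the \emph{top} of $A$. If $\cC$ has a final object, a functor $\Phi:\cC\to\Tow(\cD)$ is a \emph{Taylor tower} if $\Phi_{n+1}\to\Phi_m$ exhibits $\Phi_m$ as $P_m\Phi_{n+1}$ for every $m\le n$. The Taylor tower with top $G$ is
\[ \bP G:=(G\to P_nG\to\dots\to P_0G). \]
It is the colimit over $i$ of the towers $\bT^iG:=(G\to T^i_nG\to\dots\to T^i_0G)$. Taylor towers are closed under finite limits and admissible functors. If the target is stable, they are closed under colimits and extensions.
\end{definition}

\begin{definition}[The operation on towers]\label{def:J}
Let $\Y_m$ be the poset of partitions $\mu=(\mu_1\ge\mu_2\ge\cdots)$ of size $|\mu|=\sum\mu_j\le m$, padded with zeros, where $\nu\subseteq\mu$ means that $\nu_j\le\mu_j$ for all $j$. It is weakly contractible, as it contains the empty partition.

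For $A\in\Tow(\cD)$ define $\rho_A:(\Sfin)^{n+1}\to\cD$ by
\[ \rho_A(K_1,\dots,K_{n+1}):=K_1*_{A_0}\bigl(K_2*_{A_1}(\cdots(K_{n+1}*_{A_n}A_{n+1})\cdots)\bigr). \]
Its value at $(\emptyset,\dots,\emptyset)$ is $A_{n+1}$. For any $F:\cD\to\cE$ and $\mu\in\Y_n$ put
\[ P_\mu F(A):=\bigl([P_{\mu_j}]_{j}(F\rho_A)\bigr)(\emptyset,\dots,\emptyset). \]
The Taylor towers in the $n+1$ variables make this a diagram on $\Y_n^{\mathrm{op}}$, with a cone from $F(A_{n+1})$. We set
\[ J_mF(A):=\lim_{\mu\in\Y_m^{\mathrm{op}}}P_\mu F(A) \]
and define $JF:\Tow(\cD)\to\Tow(\cE)$ by
\[ JF(A):=\bigl(F(A_{n+1})\to J_nF(A)\to\dots\to J_0F(A)\bigr). \]
\end{definition}

\begin{lemma}\label{lem:formal}\hfill
\begin{enumerate}
\item If $\mu$ has $s$ nonzero parts, then $P_\mu F(A)\simeq(P^{A_{s-1}}_{\mu_s}\cdots P^{A_0}_{\mu_1}F)(A_s)$. In particular, if $A_0$ is final, then $F\to P_nF$ induces an equivalence on each $P_\mu(-)(A)$.
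\item The constructions $P_\mu$ and $J$ commute with finite limits and filtered colimits of functors, and with postcomposition by admissible functors.
\item If $u$ preserves pushouts, then $P_\mu(Fu)(A)\simeq P_\mu F(uA)$, and likewise for $J$.
\item If $F$ is finitary, so is $JF$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Z$ over $A_0$, the functor $K_1\mapsto K_1*_{A_0}Z$ to $\cD_{/A_0}$ is reduced and preserves pushouts. By (G1), applying $P_{\mu_1}$ in the first variable of $F\rho_A$ and putting $K_1=\emptyset$ therefore gives $(P^{A_0}_{\mu_1}F)(K_2*_{A_1}\cdots)$. We repeat this in the other variables. At step $s+1$ we apply $P_0^{A_s}$, which evaluates at $A_s$. This proves (1). Parts (2) and (4) follow from (G1), because $\Y_m$ is finite and weakly contractible and $A\mapsto\rho_A$ preserves colimits. Part (3) holds because $u\rho_A\simeq\rho_{uA}$.
\end{proof}

\begin{theorem}[Chain rule for Taylor towers]\label{thm:main}
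Let $\cC\xrightarrow{G}\cD\xrightarrow{F}\cE$ be functors with $\cD$ affine. Let $X\in\cC$, and form all towers on $\cC_{/X}$.
\begin{enumerate}
\item If $F$ is finitary, then $JF\circ\bP G$ is a Taylor tower, so that
\[ \bP(FG)\simeq JF\circ\bP G. \]
\item For every $F$, the functor $\colim_iJF\circ\bT^iG$ is a Taylor tower, so that
\[ \bP(FG)\simeq\colim_iJF\circ\bT^iG. \]
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:low}
Abbreviate $P_k^{A_0}F$ to $P_kF$. For the partition with $l$ parts equal to $k$, Lemma \ref{lem:formal}(1) gives $P_\mu F(A)\simeq(P_kF)(A_l)$. Hence
\begin{align*}
J_1F(A)&\simeq(P_1F)(A_1),\\
J_2F(A)&\simeq(P_2F)(A_1)\times_{(P_1F)(A_1)}(P_1F)(A_2),\\
J_3F(A)&\simeq(P_3F)(A_1)\times_{(P_2F)(A_1)}(P_1^{A_1}P_2F)(A_2)\times_{(P_1F)(A_2)}(P_1F)(A_3).
\end{align*}
For reduced functors of spectra the first two are formulas of \cite[\S5]{C}.
\end{example}

\begin{remark}
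The analogue of $F\rho_A$ in ordinary calculus is the expression
\[ f\bigl(a_0+t_1(d_1+t_2(d_2+\cdots))\bigr), \]
where $d_l$ is the term of degree $l$ in the Taylor series of the inner function. A monomial $d_{r_1}\cdots d_{r_k}$ occurs here with the factor $t_1^{\nu_1}t_2^{\nu_2}\cdots$, where $\nu$ is the partition conjugate to $r$. So truncating at total degree $n$ in the $t_j$ keeps exactly the terms of order at most $n$. Proposition \ref{prop:pure} is the corresponding calculation for functors.
\end{remark}

An example of Kuhn \cite[7.4]{K}, recalled in \cite[Example 1.18]{C}, shows that $P_1(FG)$ need not be determined by $F$ and $P_1G$. The next example shows that all the $P_lG$ together are not enough either.

\begin{example}\label{ex:nonfinitary}
Let $G=\tau_{\le0}$ be Postnikov truncation of spectra, and let $X=0$. If $U$ is a nonempty finite set then $\tilde U$ is a wedge of circles, so $\tau_{\le j}(U*Y)\simeq U*\tau_{\le j-1}Y$. It follows that $T_l^iG\simeq\tau_{\le-i}$ for $l\ge1$, and that $P_lG\simeq0$ for all $l$. Now fix a spectrum $Y$ that is not bounded below, and let $F$ take a spectrum $Z$ to the spectrum of maps from $Y$ to $Z$. This functor is exact, so $P_1(FG)(Y)\simeq\colim_iF(\tau_{\le-i}Y)$. The colimit is nonzero, because none of the maps $Y\to\tau_{\le-i}Y$ is null.
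\end{example}

\begin{remark}\label{rem:reduce}
In proving Theorem \ref{thm:main} we may replace $\cC$ by $\cC_{/X}$ and $\cD$ by $\cD_{/GX}$. Next, a map $H\to Z$ is an $m$-excisive approximation precisely when both maps $P_mH\to P_mZ\leftarrow Z$ are equivalences. By (G1), this can be checked at $Y$ after restricting along $K\mapsto K*Y$. That restriction commutes with $\bP$ and $\bT^i$. We may therefore assume that $\cC=\Sfin$, that $X$ is a point, that $\cD=\cT_{/B}$ and that $G$ is reduced.
\end{remark}

\section{The operation on towers when $F$ is homogeneous}\label{sec:hom}

In this section $k\ge1$, and $L:\cT^k\to\cU$ is exact in each variable. We can apply Definition \ref{def:J} to $L$, viewed as a functor on the stable category $\cT^k$. A tower in $\cT^k$ is a list of $k$ towers in $\cT$, and $P_\mu L$ and $JL$ are exact in each of them. If $L$ is symmetric and $F(Z)=L(Z,\dots,Z)_{h\Sigma_k}$, then Lemma \ref{lem:formal}(2) and (3) give
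\begin{equation}\label{eq:orbits}
P_\mu F(A)\simeq P_\mu L(A,\dots,A)_{h\Sigma_k},\qquad JF(A)\simeq JL(A,\dots,A)_{h\Sigma_k}.
\end{equation}
We study these objects by breaking $A$ into towers that have a single layer.

\begin{definition}
A tower $A$ in $\cT$ is \emph{pure of weight $r$}, where $1\le r\le n+1$, if $A_j\simeq0$ for $j<r$ and $A_{n+1}\to A_j$ is an equivalence for $j\ge r$.

Every tower with $A_0=0$ has a natural finite decreasing filtration, starting with $\sigma_1A=A$, given by
\[ (\sigma_rA)_j:=\fib(A_j\to A_{\min(j,r-1)}). \]
The cofibre $A\pure r$ of $\sigma_{r+1}A\to\sigma_rA$ is pure of weight $r$, and its top is $\gr_rA:=\fib(A_r\to A_{r-1})$.

For a tuple $r=(r_1,\dots,r_k)$ of positive integers we write $|r|$ for its sum and $\Gamma_r\le\Sigma_k$ for its stabilizer. Its \emph{conjugate} is the partition $\nu$ with $\nu_j=\#\{a: r_a\ge j\}$. Note that $|\nu|=|r|$ and $\nu_1=k$.
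\end{definition}

\begin{lemma}\label{lem:filter}
Let $\Phi$ be a symmetric functor of $k$ towers with $A_0=0$, exact in each variable, with values in a presentable stable category. Then $\Phi(A,\dots,A)_{h\Sigma_k}$ has a finite filtration, natural in $A$, with associated graded
\[ \bigoplus_{1\le r_1\le\dots\le r_k\le n+1}\Phi(A\pure{r_1},\dots,A\pure{r_k})_{h\Gamma_r}. \]
\end{lemma}
\begin{proof}
We use the usual convolution filtration. Its stage $w$ is the colimit of the objects $\Phi(\sigma_{r_1}A,\dots,\sigma_{r_k}A)$ over all tuples with $|r|\ge w$. This is $\Phi(A,\dots,A)$ for $w=k$, and is zero for large $w$. In passing from $w+1$ to $w$ we adjoin the pairwise incomparable tuples of sum $w$. The cofibre is thus the sum, over these tuples, of the total cofibres of the cubes $\Phi(\sigma_{r_1+\epsilon_1}A,\dots,\sigma_{r_k+\epsilon_k}A)$, where $\epsilon\in\{0,1\}^k$. By exactness such a total cofibre is $\Phi(A\pure{r_1},\dots,A\pure{r_k})$. The construction is $\Sigma_k$-equivariant, and we take homotopy orbits.
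\end{proof}

\begin{proposition}\label{prop:pure}
For $1\le a\le k$ let $A^a$ be pure of weight $r_a$ with top $M_a$. Put $M=L(M_1,\dots,M_k)$, and let $\nu$ be the conjugate of $r$. If $Z\subseteq\Y_n$ is closed downwards, then
\[ M\to\lim_{\mu\in Z^{\mathrm{op}}}P_\mu L(A^1,\dots,A^k) \]
is an equivalence when $\nu\in Z$, and has zero target when $\nu\notin Z$. In particular, $JL(A^1,\dots,A^k)$ is pure of weight $\min(|r|,n+1)$ with top $M$.
\end{proposition}
\begin{proof}
In $\rho_{A^a}$, the joins with $K_j$ for $j>r_a$ are of the form $K_j*_{M_a}M_a\simeq M_a$. Those with $j\le r_a$ are taken over $0$, so by \eqref{eq:join} they are given by tensoring with $\tilde K_j$. Therefore
\[ L(\rho_{A^1},\dots,\rho_{A^k})\simeq\bigl(\tilde K_1^{\wedge\nu_1}\wedge\dots\wedge\tilde K_{n+1}^{\wedge\nu_{n+1}}\bigr)\otimes M. \]
This is $\nu_j$-homogeneous in $K_j$ by (G2), and is constant in $K_j$ if $\nu_j=0$. So $M\to P_\mu L(A^1,\dots,A^k)$ is an equivalence if $\nu\subseteq\mu$, and its target is zero otherwise.

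If $\nu\notin Z$, the diagram on $Z^{\mathrm{op}}$ is therefore zero. If $\nu\in Z$, it is the right Kan extension of its value at $\nu$, and so its limit is that value.
\end{proof}

\begin{proposition}\label{prop:hom}
Suppose that $L$ is symmetric and preserves colimits in each variable, and put $F(Z)=L(Z,\dots,Z)_{h\Sigma_k}$. If $G:\Sfin\to\cT$ is reduced, then $JF\circ\bP G$ is a Taylor tower.
\end{proposition}
\begin{proof}
Put $A=\bP G$. By \eqref{eq:orbits} and Lemma \ref{lem:filter}, it suffices to prove that each $JL(A\pure{r_1},\dots,A\pure{r_k})$ is a Taylor tower. This tower is pure of weight $\min(|r|,n+1)$, and its top is the functor
\[ M_r:=L(\gr_{r_1}A,\dots,\gr_{r_k}A). \]
Now $\gr_lA=D_lG$ is $l$-homogeneous for $l\le n$, and $P_n(\gr_{n+1}A)\simeq0$. So Proposition \ref{prop:product} gives
\begin{equation}\label{eq:Mr}
M_r\text{ is $|r|$-homogeneous if }|r|\le n,\qquad P_nM_r\simeq0\text{ if }|r|>n.
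\end{equation}
In both cases the pure tower is the Taylor tower of $M_r$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

As in \cite{C} and \cite{AC}, we pass from homogeneous functors to general ones by induction up the Taylor tower of $F$. We shall do so three times, so we isolate the argument.

\begin{lemma}\label{lem:induct}
Fix $\cD$, and consider a class of functors from $\cD$ to differentiable categories with the following properties.
\begin{itemize}
\item[(i)] If it contains $P_nF$, it contains $F$.
\item[(ii)] It is closed under finite limits and under postcomposition by admissible functors.
\item[(iii)] It contains $Z\mapsto L(\bar Z,\dots,\bar Z)_{h\Sigma_k}$ whenever $k\ge1$ and $L:\Sp(\cD)^k\to\cU$ is symmetric and preserves colimits in each variable.
\end{itemize}
Then the class contains every finitary functor.
\end{lemma}
\begin{proof}
Let $F:\cD\to\cE$ be finitary. By (ii) we may replace $\cE$ by $\cE_{/F(*)}$, and so assume that $F$ is reduced. Then $P_0F$ is final. By (i), (ii) and induction on $k$, it is enough to show that the functor $H$ of (G3) has the form in (iii).

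The construction in (G1) shows that each $P_kF$ is finitary. On the category $\cD_*$ of pointed objects, $\Omega^{\infty+1}H$ is the fibre of $P_kF\to P_{k-1}F$, so it is finitary too. Let $L'=\creff_kH$, defined on $(\cD_*)^k$. Then $\Omega^{\infty+1}L'\simeq\creff_k(\Omega^{\infty+1}H)$ is finitary in each variable. So is $\Omega^{\infty+1}\Sigma^sL'$ for every $s\ge0$, since the suspensions can be moved into the first variable. The functors $\Omega^{\infty+1}\Sigma^s$ are finitary and jointly conservative, so $L'$ is finitary in each variable.

A linear functor from a pointed category to a stable one preserves finite colimits. Hence $L'$ preserves all colimits in each variable. By the universal property of stabilization \cite[1.4.4.5]{HA}, it is $L(\Sigma^\infty-,\dots,\Sigma^\infty-)$ for a unique $L$ as in (iii). The $k$-homogeneous functors $H$ and $Z\mapsto L(\bar Z,\dots,\bar Z)_{h\Sigma_k}$ agree on $\cD_*$, and so are equivalent by (G4).
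\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We make the reductions of Remark \ref{rem:reduce}.

For (1), consider the class of all $F$ such that $JF\circ\bP G$ is a Taylor tower. The map $FG\to(P_nF)G$ is a $P_n$-equivalence by Proposition \ref{prop:outer}. For $m\le n$, the map $J_mF\circ\bP G\to J_m(P_nF)\circ\bP G$ is an equivalence by Lemma \ref{lem:formal}(1). This gives condition (i) of Lemma \ref{lem:induct}. Condition (ii) is Lemma \ref{lem:formal}(2). The functor $Z\mapsto\bar Z$ on $\cT_{/B}$ is admissible and preserves pushouts, so it commutes with both $\bP$ and $J$. Condition (iii) is therefore Proposition \ref{prop:hom} for the functor $\bar G$.

For (2), choose a small stable full subcategory $\cT_0\subseteq\cT$ containing the values of $G$, and put $\cD_0=(\cT_0)_{/B}$. The category $\Ind(\cD_0)\simeq\Ind(\cT_0)_{/B}$ is affine, and the embedding $j:\cD_0\to\Ind(\cD_0)$ preserves finite limits and finite colimits. The restriction of $F$ to $\cD_0$ extends to a finitary functor $\hat F:\Ind(\cD_0)\to\cE$. By (1), $J\hat F\circ\bP(jG)$ is a Taylor tower, and its top is $\hat FjG\simeq FG$. Since $j$ preserves finite limits, we have $\bP(jG)\simeq\colim_ij\bT^iG$. Since $J\hat F$ is finitary and $j$ preserves joins, we obtain
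\[ J\hat F\circ\bP(jG)\simeq\colim_iJ\hat F\circ j\bT^iG\simeq\colim_iJF\circ\bT^iG. \qedhere \]
\end{proof}

We now compute the layers. For any functor $F:\cT_{/B}\to\cU$, (G4) lets us write $D_kF(Z)\simeq L_k(\bar Z,\dots,\bar Z)_{h\Sigma_k}$, where $L_k:\cT^k\to\cU$ is symmetric and exact in each variable.

\begin{proposition}\label{prop:layers}
For such an $F$, and a tower $A$ with $A_0=B$, there is a natural equivalence
\[ \fib\bigl(J_nF(A)\to J_{n-1}F(A)\bigr)\simeq\bigoplus_{k\ge1}\ \bigoplus_{\substack{r_1\le\dots\le r_k\\|r|=n}}L_k(\gr_{r_1}A,\dots,\gr_{r_k}A)_{h\Gamma_r}. \]
\end{proposition}
\begin{proof}
The poset $\Y_n$ arises from $\Y_{n-1}$ by adjoining the partitions of $n$ as maximal elements. So the fibre is the sum, over $|\mu|=n$, of the objects
\[ D_\mu F(A):=\fib\Bigl(P_\mu F(A)\to\lim_{\mu'\subsetneq\mu}P_{\mu'}F(A)\Bigr). \]
The construction $D_\mu$ is exact, vanishes on constant functors and inverts $F\to P_nF$.

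Apply Proposition \ref{prop:pure} to the sets $\{\mu'\subseteq\mu\}$ and $\{\mu'\subsetneq\mu\}$. It shows that $D_\mu L_k(\bar A\pure{r_1},\dots,\bar A\pure{r_k})$ vanishes unless $\mu$ is the conjugate of $r$. When $\mu$ is the conjugate, both of the $\Gamma_r$-equivariant maps
\[ D_\mu L_k(\bar A\pure{r_1},\dots)\to P_\mu L_k(\bar A\pure{r_1},\dots)\leftarrow L_k(\gr_{r_1}A,\dots,\gr_{r_k}A) \]
are equivalences. By \eqref{eq:orbits} and Lemma \ref{lem:filter}, $D_\mu(D_kF)(A)$ is then zero for $k\ne\mu_1$, while for $k=\mu_1$ it is the summand indexed by the $r$ conjugate to $\mu$. Exactness gives $D_\mu F\simeq D_\mu(P_{\mu_1}F)\simeq D_\mu(D_{\mu_1}F)$, which finishes the proof.
\end{proof}

\begin{corollary}\label{cor:layers}
In Theorem \ref{thm:main} let $\cE$ be stable, and let the functors $L_k$ describe the layers of $F$ at $GX$. If $F$ is finitary, then
\[ D^X_n(FG)\simeq\bigoplus_{k\ge1}\ \bigoplus_{\substack{r_1\le\dots\le r_k\\|r|=n}}L_k(D^X_{r_1}G,\dots,D^X_{r_k}G)_{h\Gamma_r}. \]
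For arbitrary $F$ the same formula holds after replacing $D_l^XG$ by $\fib(T^i_lG\to T^i_{l-1}G)$ and taking the colimit over $i$. \qed
\end{corollary}

To recover \cite[Theorem 1.15]{C}, let all three categories be spectra, let $F$ be finitary, and evaluate at $X\vee Z$ with $Z$ finite. Then $D^X_lG$ becomes $(\partial_lG(X)\wedge Z^{\wedge l})_{h\Sigma_l}$, and $L_k$ is the smash product of its arguments with $\partial_kF(GX)$. The summand indexed by $r$ is
\[ \bigl(\partial_kF(GX)\wedge\partial_{r_1}G(X)\wedge\dots\wedge\partial_{r_k}G(X)\wedge Z^{\wedge n}\bigr)_{hH}, \]
where $H=(\Sigma_{r_1}\times\dots\times\Sigma_{r_k})\rtimes\Gamma_r$. Inducing the coefficients from $H$ to $\Sigma_n$ and summing over $r$ gives the $n$th term of the composition product.

\section{A formula with a single base object}\label{sec:single}

The terms $P_\mu F(A)$ involve expansions at several base objects. Here we trade these for expansions in several variables at one base object, joined by diagonal maps. The use of diagonals for this purpose comes from \cite[\S2]{C}, where it is credited to Arone and to work of McCarthy.

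We replace $\cC$ and $\cD$ by their slices over $X$ and $GX$, so that $G$ is reduced. Products in $\cD$ are now fibre products over $GX$. For a finite set $I$, define $F^I:\cD^I\to\cE$ by $F^I((Z_i)_i)=F(\prod_iZ_i)$.

\begin{definition}
An object of the category $\Theta_n$ is a finite family $y=(k_i,l_i)_{i\in I}$ of pairs of positive integers with $\sum k_il_i\le n$. A morphism from $y$ to $y'=(k'_j,l'_j)_{j\in I'}$ is a function $f:I'\to I$ such that
\[ l'_j\le l_{f(j)}\ \text{ for all }j,\qquad\sum_{f(j)=i}k'_j\le k_i\ \text{ for all }i. \]
The empty family is final, so $\Theta_n$ is weakly contractible. For a tower $A$ with $A_0$ final, put
\[ F_y(A):=\bigl([P_{k_i}]_iF^I\bigr)\bigl((A_{l_i})_{i\in I}\bigr). \]
\end{definition}

These objects form a diagram on $\Theta_n$ in the following way. A morphism $f$ induces $f^*:\cD^I\to\cD^{I'}$. Precomposition with these functors defines a cartesian fibration over $\Theta_n$ with fibres $\Fun(\cD^I,\cE)$, and the maps $\prod_iZ_i\to\prod_jZ_{f(j)}$ make $y\mapsto F^I$ a section of it. By (G2) and the second condition on $f$, the $(k_i)$-excisive functors form a cartesian subfibration. The fibrewise left adjoints $[P_{k_i}]_i$ therefore assemble to a relative left adjoint \cite[7.3.2.6]{HA}. We apply it to our section and evaluate on the objects $(A_{l_i})_i$, which are compatible by the first condition on $f$. The diagonal maps out of $A_{n+1}$ give a cone $F(A_{n+1})\to F_y(A)$.

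\begin{theorem}\label{thm:single}
If $\cD$ is affine and $F$ is finitary, this cone induces an equivalence
\[ P_n(FG)\simeq\lim_{(k_i,l_i)_{i\in I}\in\Theta_n}\bigl([P_{k_i}]_iF^I\bigr)\bigl((P_{l_i}G)_{i\in I}\bigr). \]
\end{theorem}

Objects of $\Theta_n$ can have automorphisms, so it is not automatic that this limit commutes with homotopy orbits. The next lemma provides what we need.

\begin{lemma}\label{lem:theta}
Let $x=(1,r_a)_{1\le a\le k}$ be an object of $\Theta_n$. Let $\Psi:\Theta_n\to\cU$ be a diagram with an action of a group $\Gamma$, and suppose that the underlying diagram is a right Kan extension along $\{x\}\to\Theta_n$. Then $(\lim\Psi)_{h\Gamma}\to\lim(\Psi_{h\Gamma})$ is an equivalence.
\end{lemma}
\begin{proof}
To an object $(k_i,l_i)_i$ associate the partition in which each $i$ contributes $k_i$ parts equal to $l_i$. Let $\Theta'\subseteq\Theta_n$ be the full subcategory of objects with the same partition as $x$. All these objects have the same value of $\sum k_il_i$, so for a morphism of $\Theta'$ all the defining inequalities are equalities. In particular $\Theta'$ has an initial object, namely the one whose $l_i$ are distinct. Limits over $\Theta'$ thus commute with colimits.

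Now let $y\in\Theta_n$ have index set $I$. An object of the comma category $y/\Theta'$ is a family $(k'_j,l'_j)_{j\in I'}$ together with a function $f:I'\to I$. Assign to it the numbers
\[ c(i,l):=\sum_{f(j)=i,\ l'_j=l}k'_j. \]
The function $c$ is unchanged along morphisms of $y/\Theta'$, and only finitely many functions occur. Among the objects with a given $c$ there is an initial one: it is the family $(c(i,l),l)$, indexed by the pairs $(i,l)$ with $c(i,l)>0$. It follows that right Kan extension from $\Theta'$ to $\Theta_n$ is computed by finite products. As $\cU$ is stable, it commutes with colimits.

The diagrams that are right Kan extended from $\Theta'$ are therefore closed under colimits, and the functor $\lim$ preserves colimits of such diagrams. Since $x\in\Theta'$, the diagram $\Psi$ is one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
As in Remark \ref{rem:reduce} we may take $\cC=\Sfin$. We apply Lemma \ref{lem:induct} to the class of $F$ for which $FG\to\lim_yF_y(\bP G)$ is an $n$-excisive approximation. The product functor $\cD^I\to\cD$ is reduced, so $F^I\to(P_nF)^I$ is a $P_n$-equivalence by Proposition \ref{prop:outer}. Since $\sum k_i\le n$, (G2) shows that $[P_{k_i}]_i$ inverts this map. Together with Proposition \ref{prop:outer} for $G$, this gives (i). Condition (ii) follows from (G1).

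For (iii), the functor $Z\mapsto\bar Z$ preserves products as well as pushouts, so we may take $\cD=\cT$ and $F(Z)=L(Z,\dots,Z)_{h\Sigma_k}$. Put $A=\bP G$. As in \eqref{eq:orbits}, we have $F_y(A)\simeq L_y(A,\dots,A)_{h\Sigma_k}$. By Lemma \ref{lem:filter}, the cone for $F$ is a finite extension of the $\Gamma_r$-orbits of the cones
\[ M_r\to\Psi_y:=L_y(A\pure{r_1},\dots,A\pure{r_k}), \]
with $M_r$ as in \eqref{eq:Mr}. So it suffices to show that $(M_r)_{h\Gamma_r}\to\lim(\Psi_{h\Gamma_r})$ is an $n$-excisive approximation.

By additivity, $L^I$ is a sum of terms indexed by the functions $s:\{1,\dots,k\}\to I$, and the term for $s$ is homogeneous of degree $|s^{-1}(i)|$ in the $i$th variable. Hence
\[ \Psi_y\simeq\prod_{s\,:\,|s^{-1}(i)|\le k_i\text{ for all }i}L\bigl(A\pure{r_1}_{l_{s(1)}},\dots,A\pure{r_k}_{l_{s(k)}}\bigr). \]
The factor for $s$ is $M_r$ if $r_a\le l_{s(a)}$ for all $a$, and is zero otherwise. A nonzero factor forces $|r|\le\sum k_il_i\le n$. So if $|r|>n$ then $\Psi\simeq0$, as required by \eqref{eq:Mr}.

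If $|r|\le n$, the factors $M_r$ are indexed by the morphisms $s:y\to x$, where $x=(1,r_a)_a$. The projection to the factor $s$ is the composite of $s_*:\Psi_y\to\Psi_x$ with the projection to the factor $\id_x$. This exhibits $\Psi$ as the right Kan extension of $M_r$ along $\{x\}\to\Theta_n$, and shows that $M_r\to\lim\Psi$ is an equivalence. By Lemma \ref{lem:theta}, so is $(M_r)_{h\Gamma_r}\to\lim(\Psi_{h\Gamma_r})$. Its source is $n$-excisive by \eqref{eq:Mr}, so we are done.
\end{proof}

\section{Uniqueness and composition of the operations}\label{sec:unique}

We say that a functor $\Phi:\Tow(\cD)\to\Tow(\cE)$ \emph{preserves Taylor towers} if its composite with every Taylor tower $\cC\to\Tow(\cD)$ is a Taylor tower. We say that it \emph{lifts} $F$ if it is equipped with a natural equivalence $\Phi(A)_{n+1}\simeq F(A_{n+1})$.

\begin{theorem}\label{thm:unique}
Let $\cD$ be affine. The assignment $\Phi\mapsto\Phi_{n+1}$ is fully faithful on the functors $\Tow(\cD)\to\Tow(\cE)$ that preserve Taylor towers. In particular, for finitary $F$, the space of lifts of $F$ that preserve Taylor towers is contractible and contains $JF$.
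\end{theorem}
\begin{proof}
We first realize every tower $A$, functorially, as a value of a Taylor tower, using a variant of the Rees construction. Define $c_A:\Sfin\to\Tow(\cD)$ by
\[ c_A(K)_m:=K*_{A_0}\bigl(\cdots(K*_{A_{m-1}}A_m)\cdots\bigr),\qquad0\le m\le n+1, \]
with structure maps induced by $K*_{A_{m-1}}A_m\to A_{m-1}$. Then $c_A(\emptyset)=A$, and $c_A(K)_0=A_0$ is constant. Write $\cD=\cT_{/B}$. By \eqref{eq:join}, the fibre in $\cT$ of $c_A(K)_m\to c_A(K)_{m-1}$ is $\tilde K^{\wedge m}\otimes\gr_mA$, which is $m$-homogeneous. So $c_A$ is a Taylor tower.

Fix $m\le n$. For $H:\Tow(\cD)\to\cE$ put $WH(A):=P_m(Hc_A)(\emptyset)$, and let $\eta:H\to WH$ be the evident natural map. Let $\Phi$ and $\Psi$ preserve Taylor towers. Then $W$ inverts $\Phi_{m+1}\to\Phi_m$, and $\eta:\Psi_m\to W\Psi_m$ is an equivalence. By the second fact, the composite
\[ \Map(H,\Psi_m)\xrightarrow{W}\Map(WH,W\Psi_m)\xrightarrow{\eta^*}\Map(H,W\Psi_m) \]
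is an equivalence. So $\Map(-,\Psi_m)$ is a retract of $\Map(W-,W\Psi_m)$, and the first fact shows that
\[ \Map(\Phi_m,\Psi_m)\to\Map(\Phi_{m+1},\Psi_m) \]
is an equivalence. Finally, $\Map(\Phi,\Psi)$ is the iterated pullback
\[ \Map(\Phi_{n+1},\Psi_{n+1})\times_{\Map(\Phi_{n+1},\Psi_n)}\Map(\Phi_n,\Psi_n)\times\dots\times_{\Map(\Phi_1,\Psi_0)}\Map(\Phi_0,\Psi_0), \]
which is therefore equivalent to its first factor. The last assertion now follows from Theorem \ref{thm:main}(1).
\end{proof}

It follows that $J(FF')\simeq JF\circ JF'$ for finitary functors with affine sources. To state the coherent form of this, fix $\cC$, with a final object, and $\cE$. Let $\mathbb B$ be the $(\infty,2)$-category obtained from that of affine categories and finitary functors by adjoining $\cC$ and $\cE$ as new objects. The morphisms from $\cC$ to another object are all functors, and the morphisms from an affine category to $\cE$ are the finitary functors. Apart from formal identities, nothing maps into $\cC$ or out of $\cE$.

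\begin{corollary}\label{cor:coherent}
There is a functor of $(\infty,2)$-categories from $\mathbb B$ to categories that fixes $\cC$ and sends every other object to its category of towers. It sends a functor $G$ defined on $\cC$ to $\bP G$, and a functor $F$ defined on an affine category to $JF$.
\end{corollary}
\begin{proof}
Let $\mathbb B'$ have the same objects as $\mathbb B$, and let its morphisms be morphisms of $\mathbb B$ together with a lift. For a functor on $\cC$, a lift means a Taylor tower with the given top. For a functor on an affine category, it means a lift that preserves Taylor towers. These form full subcategories of the categories of commutative squares between the functors $\id_\cC$ and $(-)_{n+1}$, and they are closed under composition, so $\mathbb B'$ is an $(\infty,2)$-category.

The forgetful functor $\mathbb B'\to\mathbb B$ is an equivalence on mapping categories. For functors on $\cC$ this is the universal property of the $P_m$, and for the others it is Theorem \ref{thm:unique}. We compose its inverse with the functor that remembers the lifts.
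\end{proof}

\section{The chain rule for an unstable middle category}\label{sec:unstable}

We first show that Theorem \ref{thm:main}(1) has no direct analogue when $\cD$ is the category of based spaces.

\begin{example}\label{ex:spaces}
Let $E=\Sigma^{-1}H\mathbb Q$. On finite based spaces $Y$, let $H'(Y)$ and $H''(Y)$ be the fibres of the maps $E\wedge Y\to E\wedge Y\wedge Y$ given by the diagonal and by zero, respectively. These $2$-excisive functors have equivalent layers, and so do $G'=\Omega^\infty H'$ and $G''=\Omega^\infty H''$. At $Y=S^0$, every term in the Taylor towers of $G'$ and $G''$ is contractible, since the spectra involved have homotopy only in negative degrees.

Take $F=\Sigma^\infty$. The first two layers of $\Sigma^\infty\Omega^\infty$ are $Z$ and $(Z\wedge Z)_{h\Sigma_2}$ \cite[Corollary 1.3]{AK}, and the second vanishes at $Z=E$. For $H=H'$ or $H''$ we have $P_1H(S^0)\simeq E$, so Theorem \ref{thm:main} and Example \ref{ex:low} give $P_2(\Sigma^\infty\Omega^\infty H)(S^0)\simeq H(S^0)$. That is,
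\[ P_2(FG')(S^0)\simeq0,\qquad P_2(FG'')(S^0)\simeq E\vee\Sigma^{-1}E. \]
Thus $P_2(FG)(Y)$ is not determined by $F$, the tower of $G$ at $Y$, and the layers of $G$.
\end{example}

Now let $\cD$ be any differentiable category. Again we pass to the slices over $X$ and $GX$, so that $G$ is reduced. Put $S=\Sigma^\infty_+*$, and let $\cA$ be the affine category $\Sp(\cD)_{/S}$. There is an adjunction $\Lambda:\cD\rightleftarrows\cA:V$, where
\[ \Lambda Z=(\Sigma^\infty_+Z\to S),\qquad V(E\to S)=\Omega^\infty E\times_{\Omega^\infty S}*. \]
Both functors are reduced and finitary. If $\cD$ is pointed, they are just $\Sigma^\infty$ and $\Omega^\infty$. Let $Q=\Lambda V$ be the associated comonad.

For finitary $F$, Corollary \ref{cor:coherent} makes $JQ$ a comonad on $\Tow(\cA)$, makes $J(FV)$ a right comodule over it, and makes the tower $\bP(\Lambda G)(Y)$ a $JQ$-coalgebra. So we can form their cosimplicial cobar construction.

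\begin{theorem}\label{thm:unstable}
Let $\cD$ and $\cE$ be differentiable, and let $F:\cD\to\cE$ be finitary. For every $Y\to X$, and $n-1\le s\le\infty$, there is a natural equivalence
\[ P^X_n(FG)(Y)\simeq\Tot_s\Bigl(J_n(FV)\,(JQ)^\bullet\bigl(\bP(\Lambda G)(Y)\bigr)\Bigr). \]
The same holds, compatibly, for the lower terms of the tower.
\end{theorem}

For $s=n-1$ this is a finite limit, over a punctured $n$-cube. The case $F=\id$ shows that the coalgebra $\bP(\Lambda G)(Y)$ determines the objects $P_m^XG(Y)$ for $m\le n$, so it may be regarded as the tower of $G$ at $Y$ with extra structure.

\begin{lemma}\label{lem:counit}
Let $k\ge1$, and let $H:\cA\to\cU$ be finitary with $P_{k-1}H\simeq0$. Then the map $HQ\to H$ induced by the counit is a $P_k$-equivalence.
\end{lemma}
\begin{proof}
We first claim that $P_1Q\to\id_\cA$ is an equivalence. Both sides are $1$-homogeneous, so by (G4) we may check this on $\cA_*\simeq\Sp(\cD)$. There $Q$ restricts to $\Sigma^\infty\Omega^\infty$, and the claim is the standard equivalence $\colim_i\Omega^i\Sigma^\infty\Omega^\infty\Sigma^iE\simeq E$.

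If $A_0$ is final, then $P_\mu H(A)\simeq0$ whenever $\mu_1<k$, by Lemma \ref{lem:formal}(1). The only other element of $\Y_k$ is the maximal element $(k)$, so $J_kH(A)\simeq(P_kH)(A_1)$. By Theorem \ref{thm:main}, with $k$ in place of $n$, the map $P_k(HQ)\to P_kH$ is therefore $(P_kH)(P_1Q)\to P_kH$. This is an equivalence by the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
By Corollary \ref{cor:coherent}, the cosimplicial object in the statement is the value at $Y$ of
\[ C^\bullet(F):=P_n(FVQ^\bullet\Lambda G). \]
The unit of the adjunction gives a coaugmentation from $P_n(FG)$, and we must show that $P_n(FG)\to\Tot_sC^\bullet(F)$ is an equivalence for $s\ge n-1$. For based spaces and $s=\infty$ this is \cite[Theorem 0.3]{AC}, and we follow the method used there.

Apply Lemma \ref{lem:induct} to the class of $F$ for which the assertion holds. Condition (i) follows from Proposition \ref{prop:outer}, since $G$ and all the functors $VQ^t\Lambda G$ are reduced. Condition (ii) follows from (G1). Let $F$ be as in (iii). Then $F$ factors through $\Lambda$, so the coaugmented cosimplicial object is split. This proves the case $s=\infty$.

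It remains to show, for this $F$, that $\Tot_s\to\Tot_{s-1}$ is an equivalence when $s\ge n$. Its fibre is $\Omega^s$ of the total fibre of the $s$-cube of codegeneracies out of $C^s(F)$. These codegeneracies apply the counit to the $s$ copies of $Q$. So the total fibre is $P_n(H_s\Lambda G)$, where
\[ H_0:=FV,\qquad H_{s+1}:=\fib(H_sQ\to H_s). \]
Each $H_s$ is finitary, and $P_0H_0\simeq0$. By Lemma \ref{lem:counit} and induction, $P_sH_s\simeq0$ for all $s$. For $s\ge n$, Proposition \ref{prop:outer} now gives $P_n(H_s\Lambda G)\simeq0$, as required.

The same argument applies to $P_m$ for $m<n$, and the coaugmentations form a map of towers.
\end{proof}

\section{Two general results on composite functors}\label{sec:basic}

The results of this section are known in other settings. We include proofs because we need them for unpointed categories and, in the first case, for unstable targets. The first extends \cite[Proposition 6.1(1)]{C}, and its proof adapts the retraction constructed there.

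\begin{proposition}\label{prop:outer}
If $\cC$ has a final object and $G:\cC\to\cD$ is reduced, then $P_n(FG)\to P_n((P_nF)G)$ is an equivalence for every $F:\cD\to\cE$.
\end{proposition}
\begin{proof}
Since $G$ is reduced, the description of the join as a colimit gives a map $U*GY\to G(U*Y)$. It is natural in $U$ and $Y$, and is the identity for $U=\emptyset$. We obtain a map $v_1:(T_nF)G\to T_n(FG)$ under $FG$, natural in $F$. Define $v_{i+1}$ to be the composite
\[ (T_nT_n^iF)G\xrightarrow{v_1}T_n((T_n^iF)G)\xrightarrow{T_nv_i}T_n^{i+1}(FG). \]
As $v_1$ is a map under $(T^i_nF)G$, and $\id\to T_n$ is natural, the $v_i$ form a map of sequences. In the colimit we get a map $(P_nF)G\to P_n(FG)$ under $FG$, natural in $F$.

Applying $P_n$, we see that the functor $F\mapsto P_n(FG)$ is a retract of the functor $F\mapsto P_n((P_nF)G)$. The second inverts the map $F\to P_nF$, and hence so does the first.
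\end{proof}

The second result is a form of \cite[Lemmas 6.6 and 6.10]{G}.

\begin{proposition}\label{prop:product}
Let $L:\cT^k\to\cU$ preserve colimits in each variable, let $G_1,\dots,G_k$ be functors $\Sfin\to\cT$, and put $M=L(G_1,\dots,G_k)$.
\begin{enumerate}
\item If each $G_a$ is $r_a$-homogeneous, with $r_a\ge1$, then $M$ is $|r|$-homogeneous.
\item If $P_nG_a\simeq0$ for some $a$, then $P_nM\simeq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
On based finite spaces we have $\tilde K\simeq\Sigma K$. So (G4) shows that $G_a$ has the form $K\mapsto(\tilde K^{\wedge r_a}\otimes E_a)_{h\Sigma_{r_a}}$, first on based finite spaces and then on all of $\Sfin$. Hence $M$ is obtained by taking homotopy orbits of the functor $K\mapsto\tilde K^{\wedge|r|}\otimes L(E_1,\dots,E_k)$, which is $|r|$-homogeneous by (G2). This proves (1).

For (2), let $H(K_1,\dots,K_k)=L(G_1K_1,\dots,G_kK_k)$. The functor $L$ preserves finite limits and sequential colimits in its $a$th variable, so applying $P_n$ in the $a$th variable of $H$ gives zero. An $n$-excisive functor $Z$ on the product category $(\Sfin)^k$ is $n$-excisive in its $a$th variable, so $\Map(H,Z)$ is contractible for every such $Z$. Thus $P_nH\simeq0$. The diagonal $\Sfin\to(\Sfin)^k$ is reduced and preserves pushouts, so $P_nM\simeq0$ by (G1).
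\end{proof}

\end{document}
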